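\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Finite group actions on homology 3-spheres]{Orientation-reversing finite group actions on homology 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite groups that act on an integer homology 3-sphere with an orientation-reversing element. Apart from subgroups of $O(4)$, they are the members of an explicit family of metabelian groups that satisfy a condition on units in cyclotomic fields. A group of order $137680$ satisfies it, which answers a question of Zimmermann. The same method classifies the orientation-preserving groups of order not divisible by $8$.
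\end{abstract}

\maketitle

\section{Introduction}

Manifolds and actions are smooth, and actions are faithful. A \emph{homology sphere} is a closed oriented 3-manifold $M$ with $H_1(M;\Z)=0$. Actions may reverse the orientation unless we say otherwise.

By geometrization, a finite group acting on $S^3$ embeds in $O(4)$. Other homology spheres appear when one extends symmetries of surfaces. Let $G$ be a finite group of orientation-preserving automorphisms of a closed surface. Ni, Wang and Wang \cite{NWW} proved that if every element of $G$ extends over a homology sphere with respect to one embedding, then $G$ itself extends over some homology sphere. Conversely, every finite group acting on a homology sphere acts faithfully on an invariant Heegaard surface. This leads to the following classical problem.

\begin{question}
Which finite groups act on homology spheres?
\end{question}

Some of Milnor's groups $Q(8a,b,c)$ act freely on homology spheres and do not embed in $O(4)$ \cite{Mi1,Mg,Ma}. Zimmermann \cite[Question 1(ii)]{Zi2} asked whether a group outside $O(4)$ can have an orientation-reversing action. We show that it can, and we determine all such groups.

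The answer involves two families of groups $G=C\rtimes S$. Here $C$ is a product of cyclic groups $C_i$ of pairwise coprime odd orders $n_i>1$, we put $n=|C|$, and $S$ is a 2-group with a character $w:S\to\{\pm1\}$.

\emph{Type I.} $C=C_1\times C_2\times C_3$, $S=\{1,t_1,t_2,t_3\}$ is the Klein four-group, and $w=1$.

\emph{Type II.} $C=C_1\times C_2$, and
\[S=\langle h,t_1,z\mid h^4=t_1^2=z^2=1,\ z\text{ central},\ [h,t_1]=z\rangle\]
has order $16$. Put $t_2=t_1h^2$, $w(h)=-1$ and $w(t_1)=1$. The element $z$ centralizes $C$, and $h$ acts by $c\mapsto c^s$, where $s^2\equiv-1\pmod n$.

In both types $t_i$ centralizes $C_i$ and inverts the other factors. An irreducible real representation that is nontrivial on $j$ of the factors has dimension at least $2j$ in type I and at least $4j$ in type II. So none of these groups embeds in $O(4)$.

Let $I\subset\Z C$ be the augmentation ideal, and let the bar denote the involution $c\mapsto c^{-1}$. Consider the condition
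\begin{equation}\tag{U}
I^2\text{ has a generator }\tau\text{ with }\bar\tau=\tau\text{ and }g\tau g^{-1}=w(g)\tau\text{ for all }g\in S.
\end{equation}

\begin{theorem}\label{thm:rev}
Let $G$ be a finite group that does not embed in $O(4)$. Then $G$ acts on a homology sphere with an orientation-reversing element if and only if $G$ is of type II and satisfies {\rm(U)}.
\end{theorem}

\begin{theorem}\label{thm:pres}
A finite group of order not divisible by $8$ has an orientation-preserving action on a homology sphere if and only if it embeds in $SO(4)$, or is of type I and satisfies {\rm(U)}.
\end{theorem}

Both theorems rest on the following realization theorem.

\begin{theorem}\label{thm:real}
A group of type I or II acts on a homology sphere if and only if it satisfies {\rm(U)}. The orientation character of every such action is $w$.
\end{theorem}

In each family, (U) holds for some groups and fails for others.

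\begin{theorem}\label{thm:arith}
(a) In type II, {\rm(U)} holds for $(n_1,n_2)=(5,1721)$. It fails whenever $n_1$ is not a square modulo $n_2$.

(b) In type I, let $(n_1,n_2,n_3)=(p,q,r)$ be primes with $p\equiv q\equiv3\pmod 4$. Then {\rm(U)} fails if $r\equiv3\pmod4$. It holds if $r\equiv5\pmod 8$ and $p^{(r-1)/4}\equiv q^{(r-1)/4}\equiv\pm1\pmod r$.
\end{theorem}

So a group of order $16\cdot5\cdot1721=137680$ answers Zimmermann's question. Part (b) gives infinitely many further groups outside $O(4)$, for example the one with $(p,q,r)=(11,31,5)$. Their actions are not free, so they also serve as examples for \cite[Question 1(i)]{Zi2}. All these groups have actions on surfaces that extend over a homology sphere, but not over $S^3$ for any embedding.

Section \ref{sec:groups} shows that no other groups occur in Theorems \ref{thm:rev} and \ref{thm:pres}. Section \ref{sec:surgery} develops the surgery used in Section \ref{sec:construction} to prove Theorem \ref{thm:real}. Section \ref{sec:units} proves Theorem \ref{thm:arith}. The following earlier work is closest to ours.

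1. Zimmermann \cite{Zi1} listed the nonsolvable groups that can act preserving orientation, and we use his list. The analysis of solvable groups through the Fitting subgroup follows the approach of Mecchia and Zimmermann \cite{MZ}.

2. The use of Reidemeister torsion and cyclotomic units to decide the existence of free actions is due to Milgram \cite{Mg} and Madsen \cite{Ma}, building on Swan and Wall.

3. Hermitian linking matrices are realized by links in \cite{GL}. The special role of involutions with fixed circles appears in Morimoto's equivariant surgery \cite{Mo}. Equivariant Dehn surgery to a rational homology sphere is due to Cooper and Long \cite{CL}.

\section{Groups that can act}\label{sec:groups}

Let $G$ act on a homology sphere $M$, and let $G_0$ be its orientation-preserving subgroup. We use the following facts.

(F1) The fixed set of a nontrivial element of $G_0$ is empty or a circle. Every element outside $G_0$ has a fixed point, by the Lefschetz formula.

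(F2) For a subgroup $(\Z/p)^2$ of $G_0$, Borel's formula leaves two possibilities \cite{Br}. It is \emph{pointed} if $p=2$ and it has exactly two global fixed points. Otherwise it is \emph{of Hopf type}: exactly two subgroups of order $p$ have fixed points. Their two circles, a \emph{Hopf pair}, are disjoint. As for any periodic knot and its axis, their linking number is nonzero.

(F3) A 2-subgroup of $G$ has a \emph{linear model}, that is, an orthogonal action on $S^3$ whose fixed sets have the same dimensions \cite{DH}.

(F4) A dihedral group of order $2p$ does not act freely \cite{Mi1}.

(F5) Suppose that a cyclic group $\Gamma$ acts freely and that $gcg^{-1}=c^k$ for $c\in\Gamma$. The linking form of $M/\Gamma$ shows that $k^2\equiv\pm1\pmod{|\Gamma|}$, with sign $+$ exactly when $g\in G_0$. So no element outside $G_0$ normalizes a freely acting $\Z/4$. The same holds for $Q_8$, since an odd power of such an element would normalize a $\Z/4$.

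\begin{lemma}\label{lem:circle}
If $G$ preserves a circle or a Hopf pair, then $G$ embeds in $O(4)$, and in $SO(4)$ if $G=G_0$.
\end{lemma}

\begin{proof}
Choose an invariant metric. Trivialize the normal bundle of an invariant circle by a Seifert framing that turns at constant speed relative to parallel transport. This framing is unique up to a constant, so $G$ acts on the bundle through $O(2)\times O(2)$.

On a Hopf pair $G$ acts faithfully, by (F1) and because the linking number is nonzero. So it embeds in the isometry group $O(2)\wr\Z/2\subset O(4)$ of two circles. An element of $G_0$ preserves the linking number, so it has determinant $1$.
\end{proof}

In the next two proofs we may therefore assume that $G$ preserves no circle and no Hopf pair. If $G$ is solvable, its largest normal subgroup $O$ of odd order is then \emph{cyclic and acts freely}. Indeed, let $p$ be odd. If $O_p(G)$ is not cyclic, it contains a normal $(\Z/p)^2$ and preserves each of its circles, so it is abelian. Its elements of order $p$ then give a $G$-invariant Hopf pair. So $O_p(G)$ is cyclic, and it acts freely since there is no invariant circle. By (F5), $O$ centralizes its Fitting subgroup, and hence equals it.

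If $G_0$ is not solvable, then by \cite{Zi1} it is $A_5$, $A_5\times\Z/2$, or a central product of the binary icosahedral group $A_5^*$ with $A_5^*$ or with a solvable group.

\begin{proposition}\label{pro:rev}
If $G\ne G_0$, then $G$ embeds in $O(4)$ or is of type II.
\end{proposition}

\begin{proof}
Let $S$ be a Sylow 2-subgroup, and let $h\in S-G_0$.

\emph{Case 1: $G$ is solvable and $O\neq1$.} For each prime $p$ dividing $|O|$, let $P$ be the subgroup of order $p$. By (F5), $G$ acts on $P$ by a character $\chi_p$ of order $4$ whose square is the orientation character. Put $A_p=S\cap\ker\chi_p$. An involution of $A_p$ that is central in $S$ acts freely. Otherwise $P$ and $S$ would preserve its circle, which forces $\chi_p(h)=\pm1$.

If $|S|\le8$, it follows from (F2) that all the $A_p$ are one group $A$ of order at most $2$. Since $h^4$ has fixed points, $S=\langle h\rangle\times A$.

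If $|S|\ge16$, then $A_p$ contains a subgroup of order $4$ that is normal in $S$. This subgroup is not cyclic, by (F5). It is not pointed, because $P$ centralizes it and acts freely. So it is a group $\langle t,z\rangle$ of Hopf type, where $z$ acts freely, and $PS$ acts faithfully on its Hopf pair. As $\chi_p(h)$ has order $4$, the element $h$ exchanges the two circles. It acts on the torus of their rotations by $(\alpha,\beta)\mapsto(\beta,\bar\alpha)$, and $h^4=1$. No orientation-preserving exchange of the circles normalizes $P$, so $A_p$ consists of rotations. Thus $S=A_p\rtimes\langle h\rangle$ and $A_p\cong\Z[i]/(1+i)^k$ with $k\ge2$, where $h$ acts as $i$.

For either size of $S$, the centralizer of $O$ has the abelian Sylow 2-subgroup $\bigcap A_p$. An element of odd order that normalizes this group fixes each of its involutions, so it centralizes the group. Burnside's transfer theorem now gives $G=O\rtimes S$.

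If $|S|\le8$, then $G=(O\rtimes\Z/4)\times A$ embeds in $O(4)$. If $|S|\ge16$, then $\langle t,z\rangle$ is not normal in $G$, so $\chi_q(t)\ne1$ for some $q$. But $\chi_q$ is trivial on $(1-i)A_p$, which contains $t$ if $k\ge3$. So $k=2$, and $S$ is the group of order $16$ in the definition of type II. Each $A_q$ is $\langle t,z\rangle$ or $\langle th^2,z\rangle$, and both occur. Hence $G$ is of type II.

\emph{Case 2: $G$ is solvable and $O=1$.} Then $P=O_2(G)$ contains its centralizer. Let $W$ be the representation of $P$ given by (F3), and put $P_0=P\cap G_0$. If $|P_0|\le2$, then $G$ is a 2-group and (F3) applies. Otherwise we claim that $W$ has a rational character and is a sum of distinct absolutely irreducible representations.

Suppose that $P_0$ contains a noncyclic elementary abelian subgroup that is normal in $G$. It is pointed or of rank three, so it acts on $W$ by four distinct characters. Then $P$ acts by signed permutation matrices, and the claim holds.

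If there is no such subgroup, every characteristic abelian subgroup of $P_0$ is cyclic and acts freely. By (F5) it has order at most $2$. By P.~Hall's theorem \cite[Theorem 5.4.9]{Go}, $P_0$ is extraspecial. As it embeds in $SO(4)$, it is the dihedral group of order $8$, $Q_8$, or the central product $Q_8\circ Q_8$. The first two are excluded by (F5). So $W$ is absolutely irreducible. The square of an element of $P-P_0$ has fixed points, so it has order at most $2$. Hence the character of $W$ is rational, and the claim holds.

A rational character is determined by the dimensions of fixed sets, so $W$ is $G$-invariant. The obstruction to extending a constituent of $W$ to its inertia group $G'$ lies in $H^2(G'/P;\pm1)$. It vanishes on a Sylow 2-subgroup by (F3), so it vanishes. Inducing these extensions, we extend $W$ to $G$. The kernel meets $P$ trivially, so it centralizes $P$ and is trivial.

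\emph{Case 3: $G$ is not solvable.} Suppose that $G_0$ is $A_5$ or $A_5\times\Z/2$. If $G/A_5$ is elementary abelian, then $G$ embeds in $A_5\times(\Z/2)^2$ or $S_5\times\Z/2$, and so in $O(4)$. If $G/A_5\cong\Z/4$, the central involution is the square of an element outside $G_0$. It then has an invariant fixed circle, contrary to our assumption.

In the remaining cases the centre of $A_5^*$ is normal in $G$, so it acts freely. Then so does $Q_8\subset A_5^*$. By (F5) and the Frattini argument, $h$ does not normalize $A_5^*$. So $G_0=A_5^*\circ A_5^*$ and $h$ exchanges the factors. If $U$ is a two-dimensional irreducible representation of one factor, then $U\otimes U^h$ is real and $G$-invariant. It remains absolutely irreducible on $S\cap G_0=Q_8\circ Q_8$, so it extends to $G$ as in Case 2. The extension is faithful, because no element outside $G_0$ is central.
\end{proof}

\begin{proposition}\label{pro:pres}
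If $G=G_0$ and $8\nmid|G|$, then $G$ embeds in $SO(4)$ or is of type I.
\end{proposition}

\begin{proof}
The only nonsolvable possibility is $A_5$. So let $G$ be solvable. Then $G/O$ is a 2-group or $A_4$, and $G$ acts on each Sylow subgroup of $O$ by $\pm1$.

If $G/O=A_4$, then $O$ is central and the Sylow 2-subgroup is normal and pointed. As $G$ has no subgroup of index two, it fixes a point and embeds in $SO(3)$.

Otherwise $G=O\rtimes S$. Write $D_a$ for the dihedral group of order $2a$. If $S$ is cyclic, then $G$ is a subgroup of $D_a\times\Z/b$ or of $(\Z/a\rtimes\Z/4)\times\Z/b$, with $a,b$ coprime. If $S$ is of Hopf type, its free involution is central by (F4), and $G=D_a\times\Z/b\times\Z/2$. If $S$ is pointed, no nontrivial element of $O$ centralizes $S$. Then $G$ is of type I or equals $D_a\times D_b$. All these groups other than those of type I embed in $(S^3\times S^3)/\pm1=SO(4)$, with $\Z/a$ in the left factor and $\Z/b$ in the right one.
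\end{proof}

Theorems \ref{thm:rev} and \ref{thm:pres} follow from these two propositions and Theorem \ref{thm:real}.

\section{Equivariant surgery}\label{sec:surgery}

From now on $G$ is of type I or II. Put $A=1$ in type I and $A=\langle z\rangle$ in type II. Let $A_i=A\times\langle t_i\rangle$ and $G_i=C_i\rtimes S$, which is both a subgroup and a quotient of $G$. Let $C_i^\perp$ be the product of the other factors of $C$, and $m_i$ its order. The group ring has the involution $g^*=w(g)g^{-1}$. There are no involutions in $G$ outside $\ker w$.

The stabilizer $A_\psi\subset S$ of a character $\psi\ne1$ of $C$ is $A_i$ if $\psi$ factors through $C_i$. Otherwise it is $A$, and we call $\psi$ \emph{generic}. An irreducible representation $\rho$ that is nontrivial on $C$ is induced from a character $\psi\otimes\alpha$ of $C\times A_\psi$, so $\rho\cong\rho\otimes w$. If $\rho$ is self-dual, then an involution $t\in S$ inverts $\psi$, and $\rho$ is induced from an orthogonal representation of $(C\times A_\psi)\langle t\rangle\subset\ker w$. So $\rho$ is real, and it has a nonsingular symmetric form on which $G$ acts by $w$.

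Consider now a simple factor of $\Q G$ that is not a factor of $\Q S$. Either its centre is totally real, it splits at the real places, and $*$ is of \emph{orthogonal} type. Or, in type I only, it is a matrix algebra and $*$ is of \emph{unitary} type. In the same way, symplectic type does not occur in $\mathbb F_\ell[G/O_\ell(G)]$ for odd $\ell$, outside the factors of $\mathbb F_\ell S$.

We write $\Det$ for the reduced norm, and we regard central units as functions on representations. Restriction to a subgroup sends $d$ to $\chi\mapsto d(\Ind\chi)$. A central unit $d\in\Q G$ is an \emph{order} of a finite $\Z G$-module $T$ if, for each prime $\ell$, the $\ell$-part $T_\ell$ is the cokernel of a square matrix over $\Z_\ell G$ whose $\Det$ lies in $d\cdot\Det(\Z_\ell G^\times)$. Orders are compatible with restriction to subgroups, and with taking coinvariants under normal subgroups. Let $e_\ell\in\Z_\ell C$ be the idempotent of the trivial character of the prime-to-$\ell$ part of $C$.

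\begin{lemma}\label{lem:det}
Let $(G',C',A')$ be $(G,C,A)$ or $(G_i,C_i,A_i)$. In the second case call every nontrivial character of $C_i$ generic. Let $f\in\Z_\ell[C'\times A']^\times$ be $S$-invariant, with $f(\psi\otimes\alpha)=1$ for nongeneric $\psi$. Then there is a unit of $\Z_\ell G'$ whose $\Det$ is $f(\psi\otimes\alpha)$ on $\Ind(\psi\otimes\alpha)$ for generic $\psi$, and $1$ on the other irreducible representations.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the idempotent of the characters whose prime-to-$\ell$ part is generic. The group $S/A'$ acts freely on the geometric points of $\Lambda=\varepsilon\Z_\ell[C'\times A']$. So the crossed product $\varepsilon\Z_\ell G'$ is an Azumaya algebra over $\Lambda^S$. It is a matrix algebra, because $\Lambda^S$ is complete and semilocal with finite residue fields. Hence $\varepsilon f$ is a determinant.

On the complementary factor, $f=1$ if $\ell=2$. If $\ell$ is odd, then $f\equiv1$ modulo the radical there, so $f$ has a unique $|S/A'|$-th root congruent to $1$. This root is central and has the required $\Det$.
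\end{proof}

The proof also shows that $(1-e_2)\Z_2G$ is a product of matrix algebras over commutative rings.

Let $G$ act on a rational homology sphere with orientation character $w$. Suppose that $C\times A$ acts freely and that each involution outside $A$ has fixed points. Take framed knots $K_1,\dots,K_m$ whose translates are all disjoint. Their \emph{linking matrix}
\[H_{jk}=\sum_g w(g)\lk(K_j,gK_k)\,g\]
is hermitian. Three equivariant moves change it without changing the homology classes of the knots.
\begin{itemize}
\item A change of framing adds $\pm1$ to $H_{jj}$.
\item A crossing change between $K_j$ and $gK_k$ adds $\pm g$ to $H_{jk}$ and $\pm g^*$ to $H_{kj}$.
\item Pushing a finger of $K_j$ across the axis of an involution $t$ makes it cross $tK_j$ once, and adds $\pm t$ to $H_{jj}$. The tilt of the fingertip gives either sign, for either direction of crossing the axis.
\end{itemize}
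So we can add any hermitian matrix over $\Z G$, provided in type II that the coefficients of $z$ on its diagonal are even.

That parity is controlled as follows. If $z$ acts freely on a 3-manifold and $K$ bounds a surface $F$, then
\begin{equation}\label{eq:even}
\lk(K,zK)\equiv0\pmod2,
\end{equation}
because $(F\cap zF)/z$ is a compact 1-manifold with $|K\cap zF|$ boundary points.

\begin{proposition}\label{pro:surgery}
Let $G$ act as above on a rational homology sphere $M_0$, with $H_1(M_0/C)=C$. Suppose that $T=H_1(M_0)$ has an order $d$ that takes real values and equals $1$ on the representations of $S$. Then $G$ acts on a homology sphere.
\end{proposition}

\begin{proof}
Since $H_2(C)=0$, the coinvariants $T_C$ vanish. So $e_\ell T_\ell=0$ by Nakayama's lemma. Make the linking form of $T$ hermitian by the formula for $H_{jk}$. We say that a hermitian matrix $B$ over $\Z G$ \emph{presents} $T$ if $T$ has generators whose linking matrix is $B^{-1}$ modulo $\Z G$. This identifies $T$ with the cokernel of $B$, and the condition can be checked one prime at a time.

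\emph{Step 1. Each $T_\ell$ is presented by a hermitian matrix $B_\ell$ with $\Det B_\ell=d$ whose image over $\Z_\ell S$ is the identity.}

Work first over $(1-e_\ell)\Z_\ell G$. Let $P\to T_\ell$ be a projective cover. Its kernel $L$ is projective, since $T$ has an order. Lift the linking form to a hermitian form on $P$ with rational values; on a free module this is done coefficient by coefficient, and we restrict to the summand $P$. The lift gives a map $P\to L^*$ covering the duality isomorphism $T_\ell\to L^*/P^*$. The inclusion $L\to P$ is a radical map, and so is its dual. Thus both modules are projective covers, and $P\to L^*$ is an isomorphism. In particular $P\cong P^*$, since the rationally isomorphic projectives $P$ and $L$ are isomorphic.

Choose $Q$ with $P\oplus Q$ free. Then $Q\cong Q^*$, and $Q$ has a unimodular hermitian form. For odd $\ell$ we lift such a form from $Q/\rad Q$, where it exists because symplectic type does not occur. For $\ell=2$ the ring is a product of matrix algebras, and $*$ is adjoint to a unimodular symmetric or hermitian form $b$; we take a sum of copies of $b$. The inverse of the Gram matrix of $P\oplus Q$ is integral and presents $T_\ell$. Extend it by the identity over $e_\ell\Z_\ell G$, and call it $B$.

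Now $f=d/\Det B$ lies in $\Det(\Z_\ell G^\times)$, is fixed by $*$, and is $1$ on $S$. It remains to add to $B$ an invertible hermitian block with determinant $f$ and image $1$ over $\Z_\ell S$. For $\ell=2$ take $b^{-1}\operatorname{diag}(f\det b,1,\dots,1)$ on $(1-e_2)\Z_2G$. For odd $\ell$ the same choice in the semisimple quotient lifts to a hermitian unit $\beta$ with image $1$, such that $f/\Det\beta\in\Det(1+\rad)$. This is a pro-$\ell$ group. So $f/\Det\beta=\Det(v)^2$, where $\Det v$ is fixed by $*$ and is $1$ on $S$. Dividing $v$ by its image in $\Z_\ell S$, we may assume that this image is $1$. Then $\beta\oplus vv^*$ is the required block.

\emph{Step 2. Some hermitian matrix $B$ over $\Z G$ presents $T$ and is congruent to $B_2$ over $\Z_2G$.}

Give all the $B_\ell$ the same size $m\ge3$. We first find a hermitian matrix $B'$ over $\Q G$ such that $B_\ell=g_\ell B'g_\ell^*$ with $g_\ell\in SL_m(\Q_\ell G)$. On $\Q S$ take the identity.

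On another simple factor, let $k$ be the subfield of the centre fixed by $*$. The hermitian matrices of determinant $d$ form a homogeneous space of $SL_m$, whose stabilizer $\mathbf H$ is a special unitary or special orthogonal group. This space has a $k$-point, given by a diagonal form. This is clear if the factor is split. Otherwise use that every element of $k^\times$ is the norm of a quaternion, and that every quaternion is a product of two pure ones. The factor splits at the real places, so $H^1(SL_m)$ vanishes over $k$ and its completions. Hence the $SL_m$-orbits are classified by $H^1(\mathbf H)$. The $B_\ell$ define classes at the finite places, and almost all are trivial, because almost all $B_\ell$ are unimodular.

In the unitary case all these classes are trivial, by Kneser's theorem \cite[Chapter 6]{PR}. In the orthogonal case there is an exact sequence
\[H^1(k,\mathbf H)\to\bigoplus_vH^1(k_v,\mathbf H)\to\Z/2\]
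given by the sum of the Hasse invariants \cite[Proposition 2.6]{Ko}. At a real place $\mathbf H$ is the special orthogonal group of a quadratic form of rank at least $3$, and both Hasse invariants occur. So any classes at the finite places come from a global class, and $B'$ exists.

For almost all odd $\ell$, the matrix $B'$ is unimodular and $T_\ell=0$. For these primes replace $B_\ell$ by $B'$ and $g_\ell$ by $1$. Strong approximation for $SL_m$ \cite[Chapter 7]{PR} gives $g\in SL_m(\Q G)$ with $g\in GL_m(\Z_\ell G)g_\ell$ for all $\ell$. Take $B=gB'g^*$.

\emph{Step 3. Surgery.} Represent the generators belonging to $B$ by framed knots $K_j$, with linking matrix $H$. Then $H-B^{-1}$ is integral and hermitian.

In type II we must check that the coefficients of $z$ on its diagonal are even. The coefficients of $cz$ and $c^{-1}z$ agree, so we may pass to the image over $\Z_2S$. The image of $H$ is the linking matrix of null-homologous knots in $M_0/C$, to which \eqref{eq:even} applies. The image of $B^{-1}$ has the form $uu^*$, and the coefficient of $z$ in any element $xx^*$ is even. So in both types we can arrange that $H=B^{-1}$.

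Let $Y$ be the exterior of all translates of the $K_j$. Linking numbers define a $G$-map $H_1(Y)\to(\Q G)^m$. It sends the meridians to the standard basis and the longitudes to the rows of $B^{-1}$. It is injective: a class in the kernel maps to $0$ in $T$ by nonsingularity, so it is a combination of meridians, and so it vanishes. As $B$ is integral, the meridians are combinations of the longitudes. Hence the longitudes generate $H_1(Y)$, and surgery gives a homology sphere. The action extends because $G$ permutes the new solid tori freely.
\end{proof}

\section{Construction of the actions}\label{sec:construction}

Let a cyclic group $\Gamma$ act freely on a rational homology sphere $M$. Let $\nu$ be the sum of its elements and $I_\Gamma$ its augmentation ideal. We recall some facts on Reidemeister torsion \cite{Mi2}.

The torsion $\Delta(M)\in(\Q\Gamma/\nu)^\times$ is defined up to $\pm\Gamma$. Up to this ambiguity it is preserved by the bar and by diffeomorphisms normalizing $\Gamma$. Linear actions have torsion $(g^k-1)(g^{k'}-1)$. They realize every generator of $H_3(\Gamma)$ as the class $[S^3/\Gamma]$, and this class corresponds to the image of the torsion in $I_\Gamma^2/I_\Gamma^3\cong\Z/|\Gamma|$. If $[M/\Gamma]=[S^3/\Gamma]$, there is an equivariant map $M\to S^3$ of degree one. The torsion of its mapping cone is an order of $H_1(M)$, and it maps to $\Delta(S^3)/\Delta(M)$. In particular, if $M$ is a homology sphere, then $\Delta(M)$ generates $I_\Gamma^2$.

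\begin{proof}[Proof of Theorem \ref{thm:real}, necessity]
Let $G$ act on a homology sphere $M$. By Lemma \ref{lem:circle}, $C$ acts freely, and by (F5) the orientation character is $w$. Let $\Delta$ be the torsion of the $C$-action. If $\sigma$ is the bar or an element of $S$, then $\sigma\Delta=\pm c_\sigma\Delta$ with $c_\sigma\in C$. The sign is the action of $\sigma$ on $I^2/I^3$, which is $1$ for the bar and $w(\sigma)$ for $\sigma\in S$. The $c_\sigma$ form a cocycle of a 2-group with values in a group of odd order. So some $\tau\in C\Delta$ satisfies (U).
\end{proof}

Now assume (U). Let $\varphi$ be the automorphism $c\mapsto c^2$ of $\Z C$, so that $\varphi(x)\equiv x^2\pmod2$.

\begin{lemma}\label{lem:squares}
In type II, $m_i$ is a square modulo $n_i$. Moreover, $\varphi(\tau)$ agrees modulo $I^3$ with the torsion of a linear action of $C\rtimes\langle h\rangle$ that is free on $C$.
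\end{lemma}

\begin{proof}
Let $p\mid n$. A real $h$-invariant unit of $\Z[\zeta_p]$ lies in a field of degree $(p-1)/4$. Taking its norm, we see that its residue $u\in\mathbb F_p$ satisfies $u^{(p-1)/4}=\pm1$. So $u$ is a square.

Let $\psi$ be a character of $C_i$ of order $p$. Consider $\prod\tau(\psi\chi)$, where $\chi$ runs over the nontrivial characters of $C_i^\perp$ up to inversion. There is an even number of factors, so this is a real $h$-invariant unit. Its residue is $\prod\tau(\chi)=\pm m_i$. This proves the first statement.

The linear actions have torsions $\Delta_k=(g^k-g^{-k})(g^{ks}-g^{-ks})\equiv k^2\Delta_1\pmod{I^3}$. The quotient $\varphi(\tau)/\Delta_1$ is a real $h$-invariant unit of $\Z C/\nu$, so its augmentation is a square modulo $n$. This proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}, sufficiency]
We construct $M_0$ and $d$ as in Proposition \ref{pro:surgery}. Put $\tilde C=C\times A$, which is cyclic.

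\emph{Step 1. The target torsion.} In type I put $\tilde\tau=\tau$. In type II write $\varphi(\tau)=\lambda\tau$, where $\lambda\in\Z C$ has augmentation $4$. This determines $\lambda$, so $\lambda$ is fixed by $S$ and by the bar. Also $\lambda\equiv\tau\pmod2$. Let $\tilde\tau\in\Z\tilde C$ be the element equal to $\tau$ at $z=1$ and to $\lambda$ at $z=-1$. Localizing at each prime, one sees that it generates $I_{\tilde C}^2$.

In both types we may therefore write $\tilde\tau=v\Delta_0$, where $v\in\Z\tilde C^\times$ and $\Delta_0$ is the torsion of a free linear action of $\tilde C$. Let $\kappa=[S^3/C]\in H_3(C)$ for this action, with components $\kappa_i\in H_3(C_i)$. In type II its restriction to $C$ has torsion $\lambda\tau=\varphi(\tau)$, up to a unit of $\Z C$.

\emph{Step 2. A homology lens space.} Let $t_i$ act on $\mathbb C^2$ by $(x,y)\mapsto(x,-y)$. In type I let the other involutions act by $(\bar x,\pm\bar y)$. In type II let $h$ act by $(y,\bar x)$, so that $z=-\mathrm{id}$. Up to isomorphism this representation of $S$ does not depend on $i$. Let a generator of $C_i$ act by $(\zeta^kx,\zeta^{k'}y)$, where $\zeta$ has order $n_i$, the weights are prime to $n_i$, and $k'=sk$ in type II. We call the resulting action of $G_i$ on $S^3$ a \emph{model}, and we put $L_i=S^3/C_i$.

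We can choose the models so that $[L_i]=\kappa_i$. In type I all generators of $H_3(C_i)$ occur. In type II the classes of models form a coset of the squares. By Lemma \ref{lem:squares}, $\kappa_i$ is $m_i^{-1}$ times the class of a model, and $m_i$ is a square.

In type I, let $N$ be the equivariant connected sum of the three $L_i$ at fixed points of $S$.

In type II, the circles $\Fix(h^2)$ and $\Fix(zh^2)$ are $S$-invariant cores of a genus one splitting of $S^3$. Small neighbourhoods of them embed in each $L_i$. These embeddings preserve Seifert framings, because a framing preserved by an orientation-reversing map is unique. Let $N$ be the equivariant splice of the exterior of $\Fix(h^2)$ in $L_1$ with the exterior of $\Fix(zh^2)$ in $L_2$.

In both types $S$ acts on $N$, the group $A$ acts freely, $H_1(N)=C$ as an $S$-module, and $[N]=\kappa$.

\emph{Step 3. The singular set.} Since $N$ is a mod $2$ homology sphere, Smith theory determines its singular set $\Sigma$. In type I it consists of three circles through two points. In type II its vertices are the eight fixed points of the four pointed subgroups, and two vertices are joined by an edge unless they differ by $z$. The same holds for $L_i$, so we can fix an $S$-homeomorphism $\theta_i$ from $\Sigma$ to the singular set of $L_i$.

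Let $F_i=\Fix(t_i)$. An $S$-equivariant 1-cochain on $\Sigma$ with values in $C_i$ vanishes on the edges whose stabilizers invert $C_i$. The remaining edges form one orbit, and the value on $F_i$ is $2$ or $4$ times the value on one of them. So the $C_i$-cover of $\Sigma$, with its $G_i$-action, is determined by the class $[F_i]\in C_i$.

Suppose that $[F_i]$ generates $C_i$, as it does in type I. Change the model by an automorphism of $C_i$ so that $\theta_i$ preserves this class. Then $\theta_i$ lifts to the covers of the singular sets. Since $S^3$ is 2-connected, the lift extends over the free cells to a $G_i$-map
\[f_i:\ (\text{the $C_i$-cover of }N)\longrightarrow S^3.\]
Its degree $k_i$ is odd by Smith theory. It satisfies $\kappa_i=k_i[L_i]$ for the new model, so it is prime to $n_i$.

In type II we arrange, after orienting the model suitably, that
\begin{equation}\label{eq:degree}
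k_i\equiv m_i\pmod{4n_i}.
\end{equation}
To do so we change $[F_i]$. Take a knot $K\subset N$ representing $x\in C_i$, and a small $0$-framed meridian $K'$ of it. Push $K'$ across $F_i$ twice in the same direction, with opposite tilts. This leaves the linking matrix of $K,K'$ unchanged and makes $\lk(K',F_i)=2$. Surgery on the $S$-orbit of $K\cup K'$ does not change $H_1(N)$ or its linking form, so it does not change $[N]$. It changes $[F_i]$ by $\pm\sum_g\lk(F_i,gK')\,gx=\pm16x$, and it leaves the other class $[F_j]$ alone. Hence $[F_i]$ can be made any generator of $C_i$, and $k_i$ can be made any square unit modulo $n_i$.

On the other hand, $k_i$ modulo $16$ does not change. To see this, compose $N\to L_i$ with the $S$-map $L_i\to S^3$ of odd degree induced by $(x^{n_i},y^{n_i})$. The degrees of two $S$-maps to $S^3$ that agree on $\Sigma$ are congruent modulo $|S|$, and we may take such a map to be constant on each surgery solid torus. Now $\pm m_i$ are squares modulo $n_i$, and $m_i\equiv1\pmod4$. So \eqref{eq:degree} can be achieved.

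\emph{Step 4. A rational homology sphere.} The group $G$ acts on the $C$-cover $M'$ of $N$. Choose framed knots with disjoint translates that generate $H_1(M';\Q)$. Their images in $N$ are null-homologous. By \eqref{eq:even} and the moves of Section \ref{sec:surgery}, we can make their linking matrix in $N$ the identity.

Let $Y$ be the exterior of all translates in $M'$. The map $H_1(\partial Y;\Q)\to H_1(Y;\Q)$ is onto, and its kernel $\mathcal L$ is a Lagrangian. Crossing changes and changes of framing leave $H_1(Y)$ unchanged. They add $E\mu$ to the vector of longitudes, where $\mu$ is the vector of meridians and $E$ is twice any hermitian matrix over $\Z G$. We use only matrices $E$ that map to zero over $\Z S$.

Surgery gives a rational homology sphere exactly when the longitudes span a complement of $\mathcal L$. On the factors of $\Q S$ this holds already. On the other factors it is a Zariski-open condition on $E$. It is nonempty: over $\mathbb C$ it asks that the graph of a symmetric matrix be transverse to a given Lagrangian, or, in unitary type, that the graph of an arbitrary matrix be transverse to a given subspace of half dimension. So a suitable $E$ exists.

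Let $M_0$ be the result, and write $N=M_0/C$ again. The surgery changes none of $H_1(N)$, $[N]$, $\Sigma$, $[F_i]$, or $k_i$ modulo $|S|n_i$. Put $T=H_1(M_0)$, and let $T_i$ be its coinvariants under $C_i^\perp$. As before, $T_C=0$ and $e_\ell T_\ell=0$.

\emph{Step 5. An order $d_i$ of $T_i$ over $\Z G_i$ that is $1$ on $S$.} The map $f_i:M_0/C_i^\perp\to S^3$ is a homeomorphism on singular sets. So its mapping cone is equivalent to a finite free $\Z G_i$-complex. Its homology groups are $\Z/k_i$ and an extension of $C_i^\perp$ by $T_i$. Since $k_im_i$ is prime to $2n_i$, the module $T_i$ has finite projective dimension. The torsion $\delta$ of the cone satisfies the condition for an order of $T_i$ at the primes dividing $n_i$. At the other primes it does so on the representations that are nontrivial on $C_i$.

On the representations of $S$, the function $\delta$ is the torsion of $N\to L_i$, whose cone has homology $C_i^\perp$ and $\Z/k_i$. For a character $\alpha$ of $A_i$ put $\delta_\alpha=\delta(\Ind_{A_i}^S\alpha)$. List first the trivial character, and next the nontrivial one that is trivial on $A$. Then
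\[(\delta_\alpha)=(\pm k_i^{-1},\pm m_i)\ \text{ in type I},\qquad(\delta_\alpha)=(\epsilon_1k_i^{-1},\epsilon_2m_i,\epsilon_3,\epsilon_3)\ \text{ in type II},\]
with signs $\epsilon_j$. These are the values of a unit of $\Z_2A_i$. In type II this forces the first two values to agree modulo $4$, so $\epsilon_1=\epsilon_2$ by \eqref{eq:degree}.

We choose real units $u_\alpha$ of $\Z C_i/\nu$ with augmentations $\delta_\alpha$ modulo $n_i$, which together form an $S$-invariant unit of $(\Z_2C_i/\nu)[A_i]$. The cyclotomic unit $c_j=(g^j-g^{-j})/(g-g^{-1})$ has augmentation $j$. For any unit $c$, the unit $c^2/\varphi(c)$ has the same augmentation as $c$ and is $1$ modulo $2$. This provides both units in type I. In type II write $m_i\equiv j^2\pmod{n_i}$, and apply the construction to $c=c_j\cdot h(c_j)$. We get an $h$-invariant unit $u\equiv1\pmod 2$ with augmentation $m_i$. Take $(u_\alpha)=(\epsilon_1u^{-1},\epsilon_1u,\epsilon_3,\epsilon_3)$. It has the right augmentations by \eqref{eq:degree}, and it is integral at $2$ because $u\equiv u^{-1}\pmod4$.

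Define $d_i=1$ on the representations of $S$, and $d_i=\delta/u_\alpha(\psi)$ on $\Ind(\psi\otimes\alpha)$. We claim that $d_i$ is an order of $T_i$. At a prime $\ell\nmid n_i$, apply Lemma \ref{lem:det} to $(u_\alpha)$. At a prime $\ell\mid n_i$, the restriction of $\delta$ to the representations of $S$ is $\Det y$ for some $y\in\Z_\ell S^\times$, and $\Det y=\delta_\alpha$ on $\Ind(\psi\otimes\alpha)$. The elements $u_\alpha/\delta_\alpha$ lift to units of $\Z_\ell C_i$ of augmentation $1$. So Lemma \ref{lem:det} shows that $\delta/(d_i\Det y)$ is the $\Det$ of a unit, which proves the claim. The values of $d_i$ are real, since these representations are real.

\emph{Step 6. A symmetric order $D$ of $T$ over $\Z\tilde C$.} The class $[M_0/\tilde C]$ equals that of the linear action in Step 1. The odd parts agree because $[N]=\kappa$, and the 2-parts agree because $N$ is a mod $2$ homology sphere. Multiply the torsion of a degree one map by $v$. We get an order $D$ of $T$ over $\Z\tilde C$ that equals $\tilde\tau/\Delta(M_0)$ on nontrivial characters. As $T_C=0$, its image in $\Q A$ is a unit of $\Z A$. We normalize this image to be $1$.

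Let $\sigma$ be the bar or an element of $S$. By (U) and the invariance of torsion, $\sigma D/D$ agrees on nontrivial characters with an element of $\pm\tilde C$. Choose a prime $p\mid n$. Since $e_pT_p=0$, both $D$ and $\sigma D$ are units in $e_p\Z_p\tilde C$, and both have image $1$ over $A$. So that element lies in $C$. These elements form a cocycle. After multiplying $D$ by an element of $C$, we may therefore assume that $D$ is fixed by $S$ and by the bar.

The restriction of $d_i$ to $C_i\times A$ and the image of $D$ in $\Q[C_i\times A]$ are both orders of $T_i$. So their ratio is a unit of $\Z[C_i\times A]$. It is real and $S$-invariant, and it has image $1$ over $A$. Multiplying $D$ by these units, we may assume that the two orders agree for every $i$.

\emph{Step 7. An order over $\Z G$.} Define $d=d_i$ on the representations of $G_i$, and $d=D(\psi\otimes\alpha)$ on $\Ind(\psi\otimes\alpha)$ for generic $\psi$. This is a central unit of $\Q G$ with real values. It is $1$ on $S$, and it restricts to $D$ on $\tilde C$.

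The module $T_\ell$ has finite projective dimension over $\Z_\ell G$. For odd $\ell$, it is the only homology of the projective complex $(1-e_\ell)C_*(M_0;\Z_\ell)$. For $\ell=2$, its nongeneric part is $\bigoplus(T_i)_2$. Its generic part is again the only homology of a projective complex, because $\tilde C$ acts freely and $S/A$ acts freely on the generic characters. So $T_\ell$ is the cokernel of a square matrix $B$.

Put $f=d/\Det B$. On the representations of $G_i$ it is the $\Det$ of a unit of $\Z_\ell G_i$. Dividing $f$ by the $\Det$ of a unit of $\Z_\ell S$, and then of units of the subrings $\Z_\ell G_i$, we make it $1$ on all nongeneric representations. Its restriction to $\tilde C$ is still a unit of $\Z_\ell\tilde C$. So $f\in\Det(\Z_\ell G^\times)$ by Lemma \ref{lem:det}. Thus $d$ is an order of $T$, and Proposition \ref{pro:surgery} completes the proof.
\end{proof}

\section{The unit condition}\label{sec:units}

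Suppose that the $n_i$ are primes. Put $\OO_p=\Z[\zeta_p+\zeta_p^{-1}]$ and $X_p=2-\zeta_p-\zeta_p^{-1}$, so that $\OO_p/X_p=\mathbb F_p$. For a set $J$ of these primes let $\OO_J=\bigotimes_{p\in J}\OO_p$, a ring of algebraic integers.

An element $\tau$ as in (U) is fixed by the inversion of each $C_i$ separately. The subring of such elements is a tensor product of the fibre products $\Z\times_{\mathbb F_p}\OO_p$. So it consists of the systems $\tau_J\in\OO_J$ with
\begin{equation}\label{eq:glue}
\tau_{J\cup\{p\}}\equiv\tau_J\pmod{X_p}\qquad(p\notin J).
\end{equation}
Localizing at each prime, we see that such a system generates $I^2$ if and only if $\tau_\emptyset=0$, each $\tau_p$ generates $(X_p)$, and the other $\tau_J$ are units. In type II we also need $h\tau_J=-\tau_J$; we call such elements \emph{anti-invariant}. We write $X,Y,Z$ for $X_p,X_q,X_r$. Their differences are units.

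\begin{proof}[Proof of Theorem \ref{thm:arith}(a)]
The second statement is contained in Lemma \ref{lem:squares}. For the first, let $p=5$ and $q=1721=8\cdot215+1$. We use the following numerical facts.
\begin{enumerate}
\item $5^{215}\equiv-1\pmod q$.
\item The root $44$ of $X^2-5X+5$ modulo $q$ satisfies $44^{430}\equiv-1$.
\item $5\cdot705^2-q\cdot38^2=1$.
\item $\epsilon=3173868090153260+76506518214341\sqrt q$ has norm $-1$, and $\epsilon\equiv\sqrt q\pmod5$.
\end{enumerate}

Let $L$ be the quartic subfield of $\Q(\zeta_q)$, and put $E=\Q(\sqrt q)$ and $\Omega=L(\sqrt5)$. Let $\sigma$ generate the Galois group of $\Omega/\Q(\sqrt5)$, and $\rho$ that of $\Omega/L$. Then $h=\rho\sigma^2$ on $\Omega$. Let $\Nm$ be the norm from $\OO_{5,q}$ to $\Omega$, which has degree $215$. By (1), the prime $5$ splits completely in $L$.

Let $\omega$ be the $q$-th root of unity with $\omega^2=\zeta_q$, and put $\pi_q=(\omega-\omega^{-1})(\omega^s-\omega^{-s})$. The elements $\sqrt5$ and $\pi_q$ are anti-invariant generators of $(X)$ and $(Y)$. The $h$-invariant unit $\Phi_0=(X-Y)\cdot h(X-Y)$ satisfies
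\[\Phi_0\equiv\pi_q^2\pmod X,\qquad\Phi_0\equiv5\pmod Y.\]
Put $\xi=\Nm(X-Y)$, $\Phi=\Nm\Phi_0=\xi\cdot h\xi$, and $\pi=\Nm\pi_q\in L$. The main point is to show that $\Phi$ is the square of an anti-invariant unit.

\emph{Residues of $\Phi$.} The element $\pi^2$ is a totally positive generator of the ideal $(\sqrt q)$ of $E$. So it is $\sqrt q$ times a positive unit of norm $-1$, that is, an odd power of the fundamental unit. By (4), all these odd powers are congruent to $\sqrt q$ modulo $5$. So $\pi^2\equiv q\equiv1\pmod5$. With (1), this gives $\Phi\equiv1$ at the primes above $5$, and $\Phi\equiv-1$ at the primes above $q$.

\emph{The sign of $\Phi$.} We have $\xi\cdot\rho\xi=\Nm\big((\omega^5-\omega^{-5})/(\omega-\omega^{-1})\big)$. Its square is $1$, because the Frobenius of $5$ is trivial on $L$. Modulo $Y$ it is $5^{215}$. Hence $\xi\cdot\rho\xi=-1$, and so
\[\Phi\cdot\rho\Phi=1,\qquad\Phi=-\xi/\sigma^2\xi.\]
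Let $\xi_0=\xi\cdot\sigma^2\xi$. Then $\xi_0\cdot\rho\xi_0=1$. Also $\xi_0\cdot\sigma\xi_0=\sum_{|j|\le860}\zeta_5^j=1$. So $\xi_0$ is a unit of norm $1$ in $\Q(\sqrt{5q})$. By (2), $\xi_0\equiv X^{430}\equiv-1$ at the prime above $q$.

By (3), $(705\sqrt5+38\sqrt q)^2$ is a totally positive unit of $\Q(\sqrt{5q})$ that is not a square in this field, and it is $1$ at the prime above $q$. It is an odd power of the fundamental unit, which therefore has the same properties. So all totally positive units are $1$ at this prime. Hence $\xi_0$ is totally negative, and $\Phi=-\xi_0/(\sigma^2\xi)^2$ is totally positive.

\emph{The square root.} The quadratic extension $\Omega^h/E$ has Galois group generated by $\rho$, and it is ramified exactly above $5$ and $q$. Put $\beta=1+\Phi$, so that $\beta/\rho\beta=\Phi$ and the ideal $(\beta)$ is invariant. At a ramified prime, the residue of $\beta/\rho\beta$ is $-1$ raised to the valuation of $\beta$. So the totally positive element $\beta\cdot\rho\beta\in E$ has odd valuation at $\sqrt q$ and even valuation elsewhere. The narrow class number of $E$ is odd, so $\beta\cdot\rho\beta=(\gamma\pi)^2$ with $\gamma\in E$. Then $\eta=\beta/(\gamma\pi)$ is an anti-invariant unit with $\eta^2=\Phi$.

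\emph{The system.} At each prime above $5$ we have $\eta\equiv\pm\pi$. As $\eta/\pi$ is $h$-invariant, the sign depends only on the prime of $E$ below. At the two such primes $\epsilon$ has residues $1$ and $-1$. So $\eta\equiv\delta\pi\pmod X$ for some $\delta\in\{\pm1,\pm\epsilon\}$, and $\delta^2\equiv1\pmod 5$. Put $\tau_q=\delta\pi_q$. The two primes of $\Omega$ above $q$ are exchanged by $h$, so we can choose $\tau_5=\pm\sqrt5$ with $\eta\equiv\tau_5^{215}\pmod Y$.

Finally, $u=\pi_q^{215}/\pi$ is an $h$-invariant unit of $\OO_q$. Modulo $Y$ it is $\prod j^{-2}=1$, where $j$ runs over the subgroup of order $215$ in $\mathbb F_q^\times$. So the anti-invariant unit $\tau_{5,q}=\eta u\Phi_0^{-107}$ is congruent to $\tau_q$ modulo $X$ and to $\tau_5$ modulo $Y$. This is \eqref{eq:glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}(b)]
Suppose that a system exists, and let $\tau_p$ have norm $s_pp$, where $s_p=\pm1$. By \eqref{eq:glue}, the norm of $\tau_{p,q}$ is congruent to $(s_qq)^{(p-1)/2}$ modulo $p$ and to $(s_pp)^{(q-1)/2}$ modulo $q$. This norm is $\pm1$, so $s_q(\frac qp)=s_p(\frac pq)$. Quadratic reciprocity gives $s_p=-s_q$. This cannot hold for all three pairs of primes, so (U) fails if $r\equiv3\pmod4$.

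Now let $r\equiv5\pmod8$, and let $\kappa=\pm1$ be the common residue of $p^{(r-1)/4}$ and $q^{(r-1)/4}$. Consider
\[\bar\OO=\OO_{p,q,r}/XYZ=\OO_{q,r}/p\times\OO_{p,r}/q\times\OO_{p,q}/r.\]
The primes $p$ and $q$ split in $\Q(\sqrt r)$, so all residue fields here have odd degree. The 2-primary parts of their multiplicative groups have orders $2$, $2$ and $4$ in the three factors. We write $[x]$ for the 2-primary component of $x$.

Choose $j$ with $j^2\equiv-1\pmod r$. The square of $(\zeta_r^j-\zeta_r^{-j})/(\zeta_r-\zeta_r^{-1})$ has odd order modulo $pq$. So an odd power $v$ of this square satisfies $v\equiv1\pmod{pq}$ and $v\equiv-1\pmod Z$. Put
\[\tau_p=X,\quad\tau_q=-Y,\quad\tau_r=-Z,\quad\tau_{p,q}=X-Y,\quad\tau_{p,r}=X-Z,\quad\tau_{q,r}=(Y-Z)v.\]
These satisfy \eqref{eq:glue}. It remains to show that $\alpha=(Y-Z,X-Z,X-Y)\in\bar\OO^\times$ lies in the image $U$ of the units of $\OO_{p,q,r}$.

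With $x=2-X$, $y=2-Y$ and $z=2-Z$, the element $x^2+y^2+z^2-xyz-4$ is a root of unity times the product of the four units $\zeta_p-\zeta_q^{\pm1}\zeta_r^{\pm1}$. Its residue is $\alpha^2$. So $\alpha^2\in U$, and it is enough to prove that $[\alpha]\in[U]$. Dividing the unit $(X-Y)(X-Z)(Y-Z)$ by $\alpha$, we may consider $(YZ,-XZ,XY)$ instead.

We have $X^{(p-1)/2}=pu_p^2$ for a cyclotomic unit $u_p\in\OO_p$. So $[X]=(\frac pq)$ above $q$, and $[X]=\kappa[u_p]^2$ above $r$. Similar formulas hold for $Y$. Next, $Z=-(\omega-\omega^{-1})^2$ for a primitive $r$-th root of unity $\omega$. A residue field above $p$ or $q$ contains $\omega$ exactly when $\kappa=1$, so $[Z]=-\kappa$ there. By quadratic reciprocity,
\[[(YZ,-XZ,XY)]=(\epsilon,\epsilon,1)\cdot[u_pu_q]^2,\qquad\epsilon=\kappa\Big(\frac pq\Big).\]
Since $-v$ has residue $(-1,-1,1)$, this element lies in $[U]$.
\end{proof}

Theorem \ref{thm:rev} leaves an arithmetic question, and Theorem \ref{thm:pres} does not cover orientation-preserving groups of order divisible by $8$.

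\begin{question}
Do infinitely many pairs of primes satisfy {\rm(U)} in type II? Which solvable groups of order divisible by $8$ have orientation-preserving actions on homology spheres?
\end{question}

\end{document}
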